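# The largest difference between clockwise and anticlockwise coasting of a conducting rotor in a magnetic field

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A heavy rigid conductor of arbitrary shape coasts in an arbitrary static magnetic field. Its clockwise and anticlockwise coasting times are shown to differ by at most the factor $(1+\sin\theta)/(1-\sin\theta)$, where $\theta$ is the largest Hall angle in the conductor. An explicit rotor shows that this factor cannot be lowered. Its preferred sense is set by the polarity of the magnet, and it takes no energy from the vacuum. The work is theoretical.

## 1. Introduction.

Baurov and Chernikov [1] reported that a drum with bronze rollers, turning round a permanent magnet, coasted 20–35% longer clockwise than anticlockwise. The preference changed with the polarity. About a fifth of the pairs of runs gave the opposite outcome, although none did with magnetized rollers. The effect was taken as evidence of a new force drawing energy from the vacuum, a hypothesis pursued in [2,3].

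Ordinary electrodynamics also distinguishes the two senses of rotation, through the Hall effect. The closest earlier work concerns helicon resonances in plates and spheres [4–6] and induced torques on bodies of particular shapes [7,8]. The coupled electromechanical problem for a symmetric braking disc is analysed in [9]. A different clockwise–anticlockwise asymmetry of rotating conductors is proposed in [10]. A bound relating fluctuation-induced torque, friction and heat transfer for nonreciprocal cylinders is obtained in [11]. To my knowledge, the largest coasting asymmetry over all shapes and fields has not been determined.

Let $T_{\rm cw}$ and $T_{\rm acw}$ be the times needed to slow from the angular speed $\omega_2$ to $\omega_1>0$, and put
$$\alpha=\frac{T_{\rm cw}-T_{\rm acw}}{T_{\rm cw}+T_{\rm acw}}.$$
It is proved below that $|\alpha|\le\sin\theta$ in the limit of a heavy rotor, and that this is the best possible bound. The rotors constructed have the same preferred sense in every pair of runs, and their ratio of coasting times grows without limit as $\theta\to\pi/2$. The force formula of [1] is also examined. In the nominal geometry of that machine it cannot produce self-acceleration.

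## 2. Methods of increasing the asymmetry, and their limit.

A rigid nonmagnetic conductor occupies a bounded region $V$ in its own frame. It turns about $e_3$ through an angle $\varphi$, counted anticlockwise. Its resistivity $\rho(x)$ lies between positive constants, and its Hall coefficient $R_H(x)$ is bounded. The applied field is prescribed, smooth and static in the laboratory, and $A_\varphi$ is its vector potential in the rotor frame.

In the quasistatic approximation Ohm's law is
$$\rho J+R_H\,B\times J=-\partial_t\big(A[J]+A_\varphi\big)-\nabla\psi,\qquad A[J](x)=\frac{\mu_0}{4\pi}\int_V\frac{J(x')\,dx'}{|x-x'|}.$$
The only assumption on $B$ in the Hall term is
$$|R_HB|/\rho\le\eta=\tan\theta. \tag{1}$$
Thus $B$ may include the induced field, which makes the equation nonlinear in $J$. The usual approximation in which $B$ is the applied field will be called the *small-signal model*.

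Let $\mathcal H$ be the real Hilbert space of currents in $V$ whose extension by zero is divergence-free, with the product $(J_1,J_2)=\int\rho\,J_1\cdot J_2$. Define $L$, $G(t)$ and $a(\varphi)$ by
$$(J_1,LJ)=\int J_1\cdot A[J],\qquad (J_1,GJ)=\int R_H\,J_1\cdot(B\times J),\qquad (J_1,a)=\int J_1\cdot A_\varphi .$$
The operator $L$ is bounded, symmetric and nonnegative. The operator $G$ is skew, with $\|G\|\le\eta$. The function $a$ is smooth and $2\pi$-periodic. Assume $a'\not\equiv0$, since otherwise rotation induces no current.

Gradients integrate to zero against currents in $\mathcal H$, so the equations of motion are
$$(1+G)J+\frac{d}{dt}\big(LJ+a(\varphi)\big)=0,\qquad I\ddot\varphi=(J,a')-f(|\dot\varphi|)\,{\rm sgn}\,\dot\varphi . \tag{2}$$
Here $I$ is the moment of inertia, which can be raised with an insulating flywheel. The friction torque $f\ge0$ is a Lipschitz function, the same for both senses.

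Solutions are taken with $J$ locally square-integrable in time. Smoothing in time shows that the magnetic energy $W=\frac12(J,LJ)$ obeys
$$\dot W=-\|J\|^2-\dot\varphi\,(J,a'),\qquad \frac d{dt}\Big(\tfrac12I\dot\varphi^2+W\Big)=-\|J\|^2-|\dot\varphi|f. \tag{3}$$
In the small-signal model, solutions exist by Galerkin's method. Indeed, (2) and (3) give a subsequence along which $J$ converges weakly and $\varphi$ converges in $C^1$, and the equations are linear in $J$. In the nonlinear model the upper bound below applies to every solution satisfying (1).

To describe $N$ turns, let $X_N=L^2(\mathbb R/2\pi N\mathbb Z;\mathcal H)$, with the root-mean-square norm $\|\cdot\|_N$. The operator $S=\partial_\varphi L$, with domain $\{u:Lu\in H^1\}$, multiplies the $k$-th Fourier coefficient by $i(k/N)L$. It is therefore skew-adjoint. For a speed $w$, a sense $\sigma=\pm1$ and a bounded skew operator $G$ on $X_N$, put
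$$m(w,\sigma,G)=w\,\big\|(1+G+\sigma wS)^{-1}a'\big\|_N^2 . \tag{4}$$
This is the mean Joule power divided by $w$, that is, the mean braking torque in a periodic regime with $\dot\varphi=\sigma w$. Finally, put
$$\Lambda=\big(\eta+\sqrt{1+\eta^2}\big)^2=\frac{1+\sin\theta}{1-\sin\theta}.$$

**Lemma 1.** *For any signs $\sigma_1,\sigma_2$ and any skew operators $G_1,G_2$ of norm at most $\eta$,*
$$m(w,\sigma_1,G_1)\le\Lambda\,m(w,\sigma_2,G_2).$$

*Proof.* If $K$ is skew-adjoint, then $1\pm K$ are invertible and
$$\|(1\pm K)u\|^2=\|u\|^2+\|Ku\|^2 .$$
The two inverses have norm at most 1, commute, and are adjoint to each other. Hence $\|(1+K)^{-1}a'\|=\|(1-K)^{-1}a'\|$, which means that $m(w,-1,G)=m(w,1,-G)$. So it suffices to treat $\sigma_1=\sigma_2=1$.

Put $K_j=G_j+wS$. These operators have a common domain and differ by an operator of norm at most $2\eta$. For $u$ in that domain, write $p=\|u\|$ and $r=\|K_1u\|$. Then
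$$\|(1-K_2)u\|^2\le p^2+(r+2\eta p)^2\le\Lambda(p^2+r^2)=\Lambda\|(1-K_1)u\|^2 .$$
The second inequality holds because the quadratic form has determinant 1 and trace $2+4\eta^2$, so its larger eigenvalue is $\Lambda$.

Thus $(1-K_2)(1-K_1)^{-1}$ has norm at most $\sqrt\Lambda$. Its adjoint extends $(1+K_1)^{-1}(1+K_2)$. Applying the adjoint to $(1+K_2)^{-1}a'$ proves the lemma. ∎

The case $\eta=0$ is an analogue of Brenner's flow-reversal theorem [12]. The general inequality is of the classical Harnack type, $\ln\Lambda$ being the hyperbolic distance between $1\pm i\eta$ in the right half-plane. What matters here is that $G_1$ and $G_2$ need not be related. Each may depend on the current in its own run.

The lemma also suggests a design. A single circularly polarized current mode with time constant $\ell$ gives a torque proportional to $w/[1+(w\ell-\sigma\eta)^2]$. At $w\ell=\sqrt{1+\eta^2}$ the two torques are in the ratio $\Lambda$. The rotor should therefore carry one mode only, with its current perpendicular to the field.

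## 3. The constructional scheme of the rotor.

The applied field is uniform and equals $B_0e_3+be_1$, with $0<b\ll|B_0|$. The material is homogeneous, with $\eta_0=R_HB_0/\rho>0$. The rotor is the thin shell between two similar oblate spheroids:
$$V=\{s^2<x\cdot Qx<s^2(1+h)\},\qquad Q={\rm diag}(\gamma^2,\gamma^2,1),\quad 0<\gamma<1 .$$
Let $n\in(0,1)$ be the equatorial demagnetizing factor of the spheroid. Put
$$g=\frac1{1+\gamma^2},\qquad y=g\eta_0,\qquad \ell=\frac{\mu_0(1-n)g\,s^2h}{2\rho}. \tag{5}$$
Let $G_0$ be the Hall operator of the field $B_0e_3$.

**Lemma 2.** *Fix $\gamma$ and $\ell$. As $h\to0$ and $\|G-G_0\|\to0$,*
$$m(w,\sigma,G)=(1+o(1))\,\frac{Dw}{1+(w\ell-\sigma y)^2}, \tag{6}$$
*uniformly in $N$, $\sigma$ and $w\in[\omega_1,\omega_2]$. Here $D=\|a'\|^2$ does not depend on $\varphi$, and it is asymptotically proportional to $b^2\ell s^3$.*

*Proof.* Identify vectors $c\perp e_3$ with complex numbers, so that $ic=e_3\times c$. Define
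$$j_c=g\,c\times Qx .$$
This field is divergence-free and tangent to both faces of the shell, so $j_c\in\mathcal H$. Direct differentiation gives
$${\rm curl}\,j_c=g({\rm tr}\,Q-Q)c=c,\qquad {\rm curl}(e_3\times j_c)=-\partial_3j_c=g\,ic .$$
A linear vector field with curl $c$ differs from $j_c$ by a gradient, so its projection on $\mathcal H$ is $j_c$. The transverse field in the rotor frame is $be^{-i\varphi}$. Therefore, exactly,
$$G_0j_c=y\,j_{ic},\qquad a'(\varphi)=\rho^{-1}j_{c(\varphi)},\qquad c(\varphi)=-ibe^{-i\varphi}. \tag{7}$$

To find $Lj_c$, put $r_t=s\sqrt{1+t}$. The extension of $j_c$ by zero is the curl of the magnetization
$$\frac{gs^2}{2}\,c\int_0^h\mathbf 1_{\{x\cdot Qx<r_t^2\}}\,dt .$$
Let $U$ be the vector potential of the spheroid $x\cdot Qx<1$ with uniform magnetization $c$. Classically, $U$ is continuous everywhere, and inside the spheroid it equals a linear field $U_0$ with curl $\mu_0(1-n)c$ (see [13] for $n$). By scaling,
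$$A[j_c](x)=\frac{gs^2}{2}\int_0^h r_t\,U(x/r_t)\,dt .$$
For $x\in V$, the point $x/r_t$ lies within $O(h)$ of that spheroid. Hence $r_tU(x/r_t)=U_0(x)+o(s|c|)$ uniformly. The root-mean-square value of $j_c$ on $V$ is of order $s|c|$. Projecting on $\mathcal H$ gives
$$\|Lj_c-\ell j_c\|=o(1)\,\ell\,\|j_c\|. \tag{8}$$

Now put $z=1+i(y-\sigma w\ell)$ and $u=\rho^{-1}j_{c(\varphi)/z}$. By (7) and (8),
$$\|(1+G+\sigma wS)u-a'\|_N=o(1)\|u\|_N .$$
The inverse of $1+G+\sigma wS$ has norm at most 1, and $\|u\|_N^2=D/|z|^2$. This proves (6).

Lastly, $D=b^2\rho^{-1}\int_V|j_{e_1}|^2$ is proportional to $b^2s^5[(1+h)^{5/2}-1]$. The final assertion follows from (5). ∎

For a wide range of speeds, use a *stack* of $p$ shells on an insulating shaft. Give them the time constants $\ell_k=k\Delta$ and the sizes $s_k=sk^{-1/3}$, for $k=1,\dots,p$. As $s\to\infty$, every $h_k$ tends to zero and $D_k/D_1\to1$. Once the sizes are fixed, moving the shells apart makes the mutual-induction blocks of $L$ tend to zero in norm.

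The proof of Lemma 2 then gives, with arbitrarily small relative error,
$$m=\frac{D_1}{\Delta}\sum_{k=1}^p\frac{w\Delta}{1+(kw\Delta-\sigma y)^2}.$$
As $\Delta\to0$ and $p\Delta\to\infty$, the sum converges uniformly on $[\omega_1,\omega_2]$ to
$$\int_0^\infty\frac{d\xi}{1+(\xi-\sigma y)^2}=\frac\pi2+\sigma\arctan y . \tag{9}$$
The stack thus acts as a dry friction whose strength depends on the sense of rotation.

## 4. The calculation procedure and results.

A *run* is a solution of (2) that satisfies (1) and starts with $\dot\varphi=\sigma\omega_2$ and $W\le W_0$. The initial angle and current are otherwise arbitrary. Its duration $T$ is the first time at which $|\dot\varphi|=\omega_1$.

Units are fixed and $I$ is large. Constants $C$ may depend on the conductor, the applied field, $\eta$, $f$, $W_0$, $\omega_1$ and $\omega_2$, but not on $I$ or on the run. Put $N=\lfloor I^{2/3}\rfloor$ and $\delta=I^{-1/3}$, and cut the run into windows of $N$ turns. The Hall term of each complete window defines a skew operator $G$ on $X_N$ of norm at most $\eta$.

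**Lemma 3.** *Suppose that $m_1(w)\le m(w,\sigma,G)\le m_2(w)$ on $[\omega_1,\omega_2]$ for every window. Suppose also that $m_1,m_2$ have positive lower bounds, upper bounds and Lipschitz constants independent of $I$. Then*
$$\int_{\omega_1}^{\omega_2}\frac{dw}{f+m_2}-C\delta\ \le\ \frac TI\ \le\ \int_{\omega_1}^{\omega_2}\frac{dw}{f+m_1}+C\delta .$$

*Proof.* By (3), the speed $v=|\dot\varphi|$ stays in $[\omega_1,2\omega_2]$ during the run, and $\dot W+\frac12\|J\|^2\le C$. Since $W\le\frac12\|L\|\|J\|^2$, it follows that $W\le C$. Hence $\int\|J\|^2dt\le C$ over any one turn. By (2), the speed varies by at most $C/I$ in a turn.

Consider a complete window with initial speed $w$ and final speed $\tilde w$. Throughout it $v=w+O(\delta)$. Taking $\varphi$ as the variable in (2) and multiplying by $w/v$ gives
$$(1+G)J+\sigma w\,\partial_\varphi(LJ)=-\sigma wa'+(1-w/v)(1+G)J .$$
Let $\chi(\varphi)$ vanish at both ends of the window, be linear on the first and last turns, and equal 1 between them. Then $\chi J$ lies in the domain of $S$, and
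$$(1+G+\sigma wS)(\chi J)+\sigma wa'=\sigma w(1-\chi)a'+\sigma w\chi'LJ+\chi(1-w/v)(1+G)J .$$
The first two terms on the right are supported on two turns, so their norms in $X_N$ are $O(N^{-1/2})=O(\delta)$. The same holds for $(1-\chi)J$. The third term is $O(\delta)$ because $\|J\|_N\le C$. Inverting the operator gives
$$\|J\|_N^2=w\,m(w,\sigma,G)+O(\delta).$$

Put $M=f(w)+m(w,\sigma,G)$. Integrating (3) over the window gives
$$\tfrac12I(w^2-\tilde w^2)=2\pi N\,[M+O(\delta)] .$$
Each complete window therefore lowers the speed by an amount between two positive multiples of $\delta$, so the run ends. The window lasts
$$\frac{2\pi N}{w}\,(1+O(\delta))=\frac{I(w-\tilde w)}{M}\,(1+O(\delta)).$$
Summing over the windows and using the bounds on $m$ gives Riemann sums of mesh $O(\delta)$ for the two integrals. The last, incomplete window contributes $O(\delta)$ both to $T/I$ and to the change of speed. ∎

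**Theorem 1.** *For every shape, applied field and friction law, any two runs, in either sense and with either polarity, have durations satisfying*
$$\frac{T}{T'}\le\frac{1+\sin\theta}{1-\sin\theta}+CI^{-1/3}.$$
*In particular, $|\alpha|\le\sin\theta+CI^{-1/3}$.*

*Proof.* Let $m_*(w)$ be the infimum of (4) over both signs and all skew $G$ of norm at most $\eta$. Reversing the applied field replaces $a$ by $-a$ and leaves $m_*$ unchanged. Lemma 1 gives
$$m_*\le m(w,\sigma,G)\le\Lambda m_* .$$

It remains to check the hypotheses of Lemma 3. The function $m(w,1,0)$ is positive, continuous and independent of $N$, and $m_*$ lies between $m(w,1,0)/\Lambda$ and $m(w,1,0)$. For $Z=1+G+\sigma wS$ one has $\|Z^{-1}\|\le1$ and $\|wSZ^{-1}\|\le2+\eta$. By the resolvent identity, (4) is Lipschitz in $w$ uniformly in $N$, $\sigma$ and $G$. Hence so is $m_*$.

Put $E=\int_{\omega_1}^{\omega_2}dw/(f+m_*)$, which lies between positive constants. Since $f+\Lambda m_*\le\Lambda(f+m_*)$, Lemma 3 places every value of $T/I$ in $[E/\Lambda-C\delta,\ E+C\delta]$. ∎

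For $\theta=0$, no asymmetry of shape, no misalignment and no stray field can separate the two coasting times of a heavy rigid rotor at leading order. This holds however strong the skin effect is.

Now put $q=\omega_2/\omega_1$ and
$$\kappa(q)=\sqrt{\frac{2(q-1)}{(q+1)\ln q}},$$
so that $\kappa(q)\to1$ as $q\to1$.

**Theorem 2.** *Fix $0<\theta<\pi/2$, the speed range and $\varepsilon>0$. In the small-signal model there are rotors and fields satisfying (1) such that, for all sufficiently large $I$, every pair of opposite runs has*

(a) *$\alpha\ge\kappa(q)\sin\theta-\varepsilon$, with one shell and any prescribed friction law;*

(b) *$\alpha\ge2\theta/\pi-\varepsilon$, with a finite stack and any prescribed friction law;*

(c) *$\alpha\ge\sin\theta-\varepsilon$, with one shell and a suitably chosen friction law.*

*After reversal of the magnet, the same inequalities hold for $-\alpha$. By (c), the constant in Theorem 1 is optimal for every Hall angle and every speed range.*

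*Proof.* (a) First take $f=0$ and omit the error term in (6). With $\xi=\omega_1\ell$, the integral in Lemma 3 equals
$$\frac1D\Big[(1+y^2)\ln q+\tfrac12\xi^2(q^2-1)-2\sigma y\xi(q-1)\Big].$$
Choose $\ell$ so that the first two terms are equal. Since $\sigma=-1$ is clockwise, the asymmetry of the two integrals is
$$\frac{y\,\xi(q-1)}{(1+y^2)\ln q}=\kappa(q)\,\frac{y}{\sqrt{1+y^2}} .$$

The parameters are chosen in the following order. Take $\gamma$ small and $\eta_0$ just below $\eta$, so that $y$ is close to $\eta$, and fix $\ell$ as above. Take $b/|B_0|$ small, so that (1) holds and $\|G-G_0\|\le\eta_0b/|B_0|$ is small. Take $h$ small at fixed $\ell$. This makes the error in (6) small and $D$ large, so that the prescribed $f$ is negligible. Finally take $I$ large and apply Lemma 3, with $m_1$ and $m_2$ equal to the main term of (6) times constants slightly below and above 1.

(b) Use the stack, fixing $\Delta$ and $p$ in place of $\ell$. By (9) and Lemma 3, the durations are proportional to $(\pi/2+\sigma\arctan y)^{-1}$, with arbitrarily small relative error. The asymmetry of these two numbers is $(2/\pi)\arctan y$.

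(c) Tune the shell as in (a) to a subinterval $\Omega\subset[\omega_1,\omega_2]$, so narrow that its value of $\kappa$ is close to 1. Take $f(w)=F\,{\rm dist}(w,\Omega)$. As $F\to\infty$, the integrals in Lemma 3 converge to the frictionless integrals over $\Omega$. Fix a large $F$, and then take $I$ large.

Reversing the magnet replaces $y$ by $-y$, which exchanges the two senses in (6) and (9). ∎

The curves of [1] separated most between 1200 and 1500 rpm, a range for which $\kappa=0.9979$. The formulas give the following limiting values of $T_{\rm cw}/T_{\rm acw}$, against the 1.20–1.35 reported in [1].

| $\tan\theta$ | Upper bound, any rotor | One shell, 1500 to 1200 rpm | Stack, any range |
|---|---|---|---|
| 0.2 | 1.488 | 1.487 | 1.287 |
| 1 | 5.83 | 5.79 | 3.00 |
| 5 | 102.0 | 92.3 | 14.9 |

Values of $\tan\theta$ well above 1 occur in very pure metals at helium temperature, in fields of the order of 1 T [4,5].

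For bronze at room temperature, $10^{-2}\ {\rm T}^{-1}$ is a generous upper estimate of $|R_H|/\rho$. At the largest field measured near the drum in [1], 3 mT, this gives $\Lambda-1<10^{-4}$. Even the central field of 1.1 T gives $\Lambda<1.023$. Induction in a heavy rigid bronze drum therefore cannot explain the reported figures.

The actual machine had movable rollers and a magnetic circuit, which lie outside the model, so this does not identify the cause. Mechanical causes remain open. According to [1], the rotor vibrated in the range where the curves separated most, and the anticlockwise run was always made first.

It remains to consider the explanation proposed in [1]. In the nominal geometry, the constant vector $\mathbf A_g=A_ge_1$ is perpendicular to the axis, and the magnet has an azimuthal potential $\mathbf A$ of signed size $A(r,x_3)$. Six equal cylindrical rollers, parallel to the axis, are evenly spaced on a circle of radius $R$. Let $\Delta A$ be the mean of $|\mathbf A_g+\mathbf A|-A_g$ over a roller, assumed to be a $C^1$ function of its position.

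The force formula of [1], with an arbitrary enhancement by the roller's velocity $\mathbf v$, has the form
$$F=\Phi\big(\Delta A,\,|\mathbf v|,\,\mathbf v\cdot e_1\big)\,\frac{\partial\Delta A}{\partial x}, \tag{10}$$
with $\Phi$ continuous. Here $x$ may be the coordinate along $\mathbf A_g$ or, as in [3], arc length on the orbit. The signed force $F$ may act along $\mathbf A_g$ or along the orbit.

**Theorem 3.** *Under each of these readings and for every $\Phi$, the force (10) has zero mean torque at constant speed. If the drum is acted on only by this force and by friction $f>0$, it cannot self-accelerate: its speeds at successive passages through a certain fixed position strictly decrease.*

*Proof.* The quantity
$$|\mathbf A_g+\mathbf A|^2=A_g^2+A^2-2A_gA\,x_2/r$$
is even in $x_1$. Let $\varphi$ be the azimuth of a roller, measured from $e_1$, and replace it by $\pi-\varphi$ at fixed $\dot\varphi$. Then $\Delta A$, $|\mathbf v|$ and $\mathbf v\cdot e_1=-R\dot\varphi\sin\varphi$ are unchanged. So is the lever arm, which is $-R\sin\varphi$ or $R$. Either derivative of $\Delta A$ changes sign. The total torque of the six rollers therefore satisfies
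$$\Gamma(\pi-\varphi,\dot\varphi)=-\Gamma(\varphi,\dot\varphi),$$
and its mean vanishes.

On an anticlockwise turn $-\pi/2\le\varphi\le3\pi/2$, the speed obeys $Ivv'=\Gamma(\varphi,v)-f(v)$. The reflected function $\tilde v(\varphi)=v(\pi-\varphi)$ obeys $I\tilde v\tilde v'=\Gamma(\varphi,\tilde v)+f(\tilde v)$. Wherever the two functions agree, $\tilde v'>v'$. They agree at $\pi/2$, so $\tilde v>v$ beyond that point. In particular,
$$v(3\pi/2)<\tilde v(3\pi/2)=v(-\pi/2).$$
Replacing $\varphi$ by $-\varphi$ gives the clockwise case. ∎

Theorem 3 concerns formula (10). It does not cover a force that keeps its sign when the gradient reverses, or the conical force suggested in [3].

## 5. Conclusion.

For a heavy rigid conductor in a static magnetic field, the optimal bound on the ratio of the two coasting times is $(1+\sin\theta)/(1-\sin\theta)$. A thin oblate shell approaches it, with a preferred sense fixed by the polarity. By (3), such a rotor only loses energy. A large, repeatable, polarity-dependent coasting asymmetry is therefore not in itself evidence of a new force or of vacuum energy.

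One question is left open. With zero friction and a fixed speed range, the optimal $\alpha$ is shown only to lie between $\max\{\kappa(q)\sin\theta,\ 2\theta/\pi\}$ and $\sin\theta$. These bounds differ by 0.21% for the range 1200–1500 rpm, and never by more than the factor $\pi/2$.
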